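\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\title{A short proof of the automorphism theorem\\ for the generalized cluster complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\dih}{Dih}
\DeclareMathOperator{\diag}{Diag}
\DeclareMathOperator{\supp}{Supp}

\newcommand{\II}{\mathcal{I}}
\newcommand{\RR}{\mathcal{R}}
\renewcommand{\SS}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cp}{\mathrel{\|}}

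\begin{document}

\maketitle

\begin{abstract}
Josuat-Verg\`es determined the automorphism group of the generalized cluster complex of Fomin and Reading. We give a short proof of his theorem, which works directly with the compatibility relation and needs no induction on the rank. The rotation of the complex is recognized on the orbit of a leaf of the Coxeter graph, then carried from each orbit to its neighbors.
\end{abstract}

\section{Introduction}

The {\it cluster complex} of a finite root system goes back to Fomin and Zelevinsky~\cite{fz}, who built it together with an action of a dihedral group. In type $A$ it is the complex of dissections of a polygon, and its only automorphisms are the symmetries of the polygon, see Ceballos, Santos, and Ziegler~\cite[Lemma~2.2]{csz}. The closely related automorphism groups of finite-type cluster algebras are computed in~\cite{ass,cz}.

To a finite Coxeter group $W$ and an integer $m\geq 1$, Fomin and Reading~\cite{fr} attached the {\it generalized cluster complex} $\Gamma^{(m)}$, which is the cluster complex when $m=1$. It comes with a rotation $\RR$. Josuat-Verg\`es~\cite{jv} found two involutions $\SS$ and $\TT$ that reverse $\RR$, and later used them in the study of dihedral sieving~\cite{jv2}. The main result of~\cite{jv} reads as follows.

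\begin{theo}[\cite{jv}] \label{theo:main}
Let $W$ be a finite irreducible Coxeter group of rank at least $2$, and let $m\geq 1$. Consider the following subgroups of $\aut(\Gamma^{(m)})$:
\begin{itemize}
\item the dihedral group $\dih=\langle \RR,\SS\rangle=\langle\RR,\TT\rangle$ (Section~\ref{sec:involutive}),
\item the group $\diag$ of diagram automorphisms, with its element $\CC$ induced by $-w_0$ (Section~\ref{sec:diagram}).
\end{itemize}
If $h$ denotes the Coxeter number and $\omega=|{\diag}|$ the number of automorphisms of the Coxeter graph, then
\[
\aut(\Gamma^{(m)})=\dih\rtimes(\diag/\langle\CC\rangle)
\qquad\text{and}\qquad
\big|{\aut(\Gamma^{(m)})}\big|=(mh+2)\,\omega .
\]
\end{theo}

The condition on the rank is left implicit in~\cite{jv}, but it is needed. In rank $1$ the complex consists of $m+1$ isolated points, and $(m+1)!\neq 2m+2$ unless $m=2$.

The only earlier proof known to us is that of~\cite{jv}. It obtains $\SS$ from Tzanaki's description of the facets~\cite{tzanaki}. It then computes stabilizers by a joint induction on the rank, which requires a study of reducible groups, the reconstruction of $W$ from its complex, and separate arguments in rank $3$ and in type $D_4$.

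The proof below replaces this induction with two observations.
\begin{itemize}
\item The rank $1$ factors of vertex links are exactly the arcs of $m+1$ consecutive vertices in the $\RR$-orbits of leaves. Their overlaps determine the cyclic order of each such orbit, up to reversal.
\item For any simple root, an arc of $m+1$ consecutive vertices in its orbit determines one vertex in the orbit of each neighboring simple root.
\end{itemize}
By the first, any automorphism can be corrected by an element of $\dih$ so that it behaves like a diagram automorphism on one orbit. By the second, it then does so on all orbits.

We take from~\cite{jv} the definitions of the automorphisms, the computation of $\SS\RR$, and the idea of looking at the rank $1$ factor attached to a leaf. A reduction to the symmetries of a cycle already appears in~\cite{csz}, for type $A$ and $m=1$. No result of these two papers is assumed. Apart from textbook facts, we rely only on the existence and uniqueness of the compatibility relation and on the description of the $\RR$-orbits, both from~\cite{fr}. The classification of finite Coxeter groups is used once, at the very end, to see that an extension splits.

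The plan is the following:
\begin{itemize}
\item Section~\ref{sec:review} recalls what we need from~\cite{fr}.
\item Sections~\ref{sec:diagram} and~\ref{sec:involutive} construct $\diag$ and $\dih$.
\item Sections~\ref{sec:leaves} and~\ref{sec:neighbors} prove the two observations, and Theorem~\ref{theo:main} is deduced in Section~\ref{sec:group}.
\end{itemize}
Section~\ref{sec:final} illustrates the argument in type $A$.

\section{Review of the generalized cluster complex}
\label{sec:review}

Throughout, $W$ is as in Theorem~\ref{theo:main}. Let $\Phi\supset\Phi_+\supset\Delta$ be its roots (of unit length), positive roots, and simple roots, and let $t_\alpha$ be the reflection in the root $\alpha$. See~\cite{humphreys} for background. The Coxeter graph is a tree on $\Delta$, whose edge $\{\alpha,\beta\}$ is labeled by the order of $t_\alpha t_\beta$. We write $\alpha\sim\beta$ for neighbors. Distinct simple roots satisfy $\langle\alpha|\beta\rangle<0$ if $\alpha\sim\beta$, and are orthogonal otherwise. The longest element $w_0$ gives an automorphism $\alpha\mapsto\alpha^*:=-w_0(\alpha)$ of the Coxeter graph, of order at most $2$. The {\it support} $\supp(\delta)\subset\Delta$ of a root $\delta$ is the set of simple roots having a nonzero coefficient in $\delta$. It is connected in the Coxeter graph.

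Let $\Delta=\Delta_\bullet\uplus\Delta_\circ$ be a bipartition of the tree into black and white roots. Put $c_\bullet=\prod_{\alpha\in\Delta_\bullet}t_\alpha$, $c_\circ=\prod_{\beta\in\Delta_\circ}t_\beta$, and $c=c_\bullet c_\circ$. The involution $c_\bullet$ is given by
\begin{equation}\label{eq:cbullet}
c_\bullet(\delta)=\delta-2\sum_{\alpha\in\Delta_\bullet}\langle\alpha|\delta\rangle\,\alpha .
\end{equation}
It negates the roots in $\Delta_\bullet$ and permutes $\Phi_+\setminus\Delta_\bullet$. The same holds with $\circ$ in place of $\bullet$.

\subsection{The compatibility relation}

The vertex set $V=\Phi^{(m)}_{\geq-1}$ consists of the {\it colored roots} $\delta^i$ with $\delta\in\Phi_+$ and $1\leq i\leq m$, and $(-\alpha)^1$ with $\alpha\in\Delta$. We abbreviate $(-\alpha)^1$ to $-\alpha$. The support of a vertex is that of its underlying root. The {\it rotation} $\RR$ is the permutation of $V$ given by
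\[
\RR(\delta^i)=
\begin{cases}
\delta^{i+1}&\text{if }\delta\in\Phi_+\text{ and }i<m,\\
(-\delta)^1&\text{if }\delta\in\Delta_\circ\text{ and }i=m,\text{ or if }\delta\in-\Delta_\bullet,\\
c(\delta)^1&\text{otherwise.}
\end{cases}
\]
Equivalently, the arrows $x\to\RR(x)$ are:
\begin{equation}\label{eq:arrows}
\begin{aligned}
&\delta^1\to\dots\to\delta^m &&(\delta\in\Phi_+),\qquad\quad
&&c_\circ(\alpha)^m\to-\alpha\to\alpha^1 &&(\alpha\in\Delta_\bullet),\\
&c_\circ(\delta)^m\to c_\bullet(\delta)^1 &&(\delta\in\Phi_+\setminus\Delta),\qquad\quad
&&\beta^m\to-\beta\to c_\bullet(\beta)^1 &&(\beta\in\Delta_\circ).
\end{aligned}
\end{equation}
Accordingly, we set $\alpha^0:=-\alpha$ for $\alpha\in\Delta_\bullet$, and $\beta^{m+1}:=-\beta$ for $\beta\in\Delta_\circ$.

\begin{theo}[{\cite[Theorem~3.4]{fr}}] \label{theo:fr}
There is a unique symmetric relation $\cp$ on $V$ that is invariant under $\RR$ and satisfies, for $\alpha\in\Delta$ and $y\in V$,
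\begin{equation}\label{eq:rule}
-\alpha\cp y\iff\alpha\notin\supp(y).
\end{equation}
\end{theo}

This relation is called {\it compatibility}, and the faces of $\Gamma^{(m)}$ are the sets of pairwise compatible vertices. Thus $\aut(\Gamma^{(m)})$ is the group of permutations of $V$ that preserve $\cp$. Its identity is denoted $\II$. For $X\subset V$, let $X^\perp$ be the set of vertices compatible with every element of $X$.

Let $\iota$ be the involution of $V$ that fixes $-\Delta$ pointwise and sends $\delta^i$ to $\delta^{m+1-i}$ for $\delta\in\Phi_+$. By~\eqref{eq:arrows}, exchanging $\Delta_\bullet$ and $\Delta_\circ$ replaces $\RR$ with $\iota\RR^{-1}\iota$. As $\iota$ preserves supports, Theorem~\ref{theo:fr} shows that it identifies the two compatibility relations (this is~\cite[Corollary~3.5]{fr}). We call this the {\it black/white symmetry}.

\subsection{Orbits of the rotation}

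\begin{lemm}[{\cite[Lemmas~2.1 and~6.1]{fr}}] \label{lemm:orbits}
Each $\RR$-orbit meets $-\Delta$ in a set of the form $\{-\alpha,-\alpha^*\}$. It has $\frac{mh+2}{2}$ elements if $\alpha=\alpha^*$, and $mh+2$ elements otherwise.
\end{lemm}

The cited lemmas give the case $m=1$. The orbits for general $m$ arise from these by replacing each positive root with its $m$ colored copies.

Put $\RR_\alpha=\RR$ if $\alpha\in\Delta_\bullet$ and $\RR_\alpha=\RR^{-1}$ if $\alpha\in\Delta_\circ$, and define
\[
v(\alpha,t):=\RR_\alpha^{\,t}(-\alpha)\qquad(\alpha\in\Delta,\ t\in\mathbb Z).
\]
Every vertex has this form, by Lemma~\ref{lemm:orbits}. By~\eqref{eq:arrows}, the $m+1$ vertices with support $\{\alpha\}$ form the set
\[
L_\alpha:=\{v(\alpha,0),v(\alpha,1),\dots,v(\alpha,m)\}.
\]
The orbit of $-\alpha$ also contains the $m$ copies of $c_\circ(\alpha)$ if $\alpha$ is black, and of $c_\bullet(\alpha)$ if $\alpha$ is white. This root differs from $\alpha$, since $\alpha$ has a neighbor. So {\it every orbit has at least $2m+1$ elements}. We view each orbit as an undirected cycle, with edges $\{x,\RR(x)\}$.

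Say that a permutation $\GG$ of $V$ {\it preserves compatibility at} $x$ if $x\cp y\iff\GG(x)\cp\GG(y)$ for all $y\in V$.

\begin{lemm}\label{lemm:criterion}
Let $\GG$ be a permutation of $V$ with $\GG\RR\GG^{-1}=\RR^{\pm1}$. If $\GG$ preserves compatibility at each vertex in $-\Delta$, then $\GG\in\aut(\Gamma^{(m)})$.
\end{lemm}

\begin{proof}
Given $x,y\in V$, write $x=\RR^j(-\alpha)$ and $y=\RR^j(z)$ with $\alpha\in\Delta$. Then $\GG(x)=\RR^{\pm j}\GG(-\alpha)$ and $\GG(y)=\RR^{\pm j}\GG(z)$, so
\[
x\cp y\iff-\alpha\cp z\iff\GG(-\alpha)\cp\GG(z)\iff\GG(x)\cp\GG(y).\qedhere
\]
\end{proof}

\section{Diagram automorphisms}
\label{sec:diagram}

An automorphism $\pi$ of the labeled Coxeter graph extends to a linear isometry that permutes $\Phi_+$. It is {\it even} if it preserves $\Delta_\bullet$ and $\Delta_\circ$, and {\it odd} if it exchanges them.

\begin{defi}[\cite{jv}]
The {\it diagram automorphism} $\DD_\pi$ is given, for $\alpha\in\Delta$ and $\delta\in\Phi_+$, by
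\[
\DD_\pi(-\alpha)=-\pi(\alpha),\qquad
\DD_\pi(\delta^i)=
\begin{cases}
\pi(\delta)^i&\text{if $\pi$ is even,}\\
\pi(\delta)^{m+1-i}&\text{if $\pi$ is odd.}
\end{cases}
\]
These maps form a group $\diag$ of order $\omega$. The one attached to $\alpha\mapsto\alpha^*$ is denoted $\CC$.
\end{defi}

\begin{prop}\label{prop:diag}
We have $\DD_\pi\RR\DD_\pi^{-1}=\RR^{\pm1}$ and $\DD_\pi\in\aut(\Gamma^{(m)})$. Moreover,
\begin{equation}\label{eq:diag}
\DD_\pi(v(\alpha,t))=v(\pi(\alpha),t)\qquad(\alpha\in\Delta,\ t\in\mathbb Z).
\end{equation}
\end{prop}

\begin{proof}
Conjugation by $\pi$ fixes $c_\bullet$ and $c_\circ$ if $\pi$ is even, and exchanges them if $\pi$ is odd. So $\DD_\pi$ preserves the arrows~\eqref{eq:arrows} in the first case and reverses them in the second. In both cases $\DD_\pi\RR_\alpha=\RR_{\pi(\alpha)}\DD_\pi$, which gives~\eqref{eq:diag}. Since $\supp(\DD_\pi(y))=\pi(\supp(y))$, the rule~\eqref{eq:rule} shows that Lemma~\ref{lemm:criterion} applies.
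\end{proof}

\section{Involutive automorphisms}
\label{sec:involutive}

\begin{defi}[\cite{jv}]
The involutions $\SS$ and $\TT$ of $V$ are given, for $\alpha\in\Delta_\bullet$ and $\beta\in\Delta_\circ$, by
\begin{align*}
\SS(-\beta)&=-\beta, & \TT(-\alpha)&=-\alpha,\\
\SS(\alpha^i)&=\alpha^{m-i}\quad(0\leq i\leq m), & \TT(\beta^i)&=\beta^{m+2-i}\quad(1\leq i\leq m+1),\\
\SS(\delta^i)&=c_\bullet(\delta)^{m+1-i}\quad(\delta\in\Phi_+\setminus\Delta_\bullet), &
\TT(\delta^i)&=c_\circ(\delta)^{m+1-i}\quad(\delta\in\Phi_+\setminus\Delta_\circ).
\end{align*}
\end{defi}

They correspond under the black/white symmetry: exchanging $\Delta_\bullet$ and $\Delta_\circ$ replaces $\SS$ with $\iota\TT\iota$.

\begin{prop}\label{prop:inv}
We have $\SS\RR\SS=\TT\RR\TT=\RR^{-1}$, $\SS\TT=\RR^m$, and $\SS,\TT\in\aut(\Gamma^{(m)})$.
\end{prop}

\begin{proof}
Note that $\SS$ exchanges $\gamma^m$ and $c_\bullet(\gamma)^1$ for every $\gamma\in\Phi_+$, including $\gamma\in\Delta_\bullet$. Using this for the right column, we find that $\SS\RR$ acts by
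\begin{align*}
\alpha^i&\mapsto\alpha^{m-1-i}\quad(\alpha\in\Delta_\bullet,\ 0\leq i<m), &
\delta^m&\mapsto c_\circ(\delta)^m\quad(\delta\in\Phi_+\setminus\Delta_\circ),\\
\delta^i&\mapsto c_\bullet(\delta)^{m-i}\quad(\delta\in\Phi_+\setminus\Delta_\bullet,\ 1\leq i<m), &
\beta^m&\leftrightarrow-\beta\quad(\beta\in\Delta_\circ).
\end{align*}
This is an involution, so $\SS\RR\SS=\RR^{-1}$. By symmetry, $\TT\RR\TT=\RR^{-1}$.

Hence $\SS\TT$ commutes with $\RR$, and it suffices to check $\SS\TT=\RR^m$ on $-\Delta$. For $\alpha\in\Delta_\bullet$ and $\beta\in\Delta_\circ$, we have
\[
\SS\TT(-\alpha)=\alpha^m=\RR^m(-\alpha),\qquad
\SS\TT(-\beta)=\SS(\beta^1)=\SS\RR^{-m}(-\beta)=\RR^m(-\beta).
\]

Let $\beta\in\Delta_\circ$. The map $\SS$ fixes $-\beta$, and by~\eqref{eq:cbullet} it never changes the coefficient of $\beta$ in the root underlying a vertex. By~\eqref{eq:rule}, it preserves compatibility at $-\beta$. Likewise $\TT$ preserves compatibility at $-\alpha$ for $\alpha\in\Delta_\bullet$, and hence so does $\SS=\RR^m\TT$. By Lemma~\ref{lemm:criterion}, $\SS$ is an automorphism, and so is $\TT=\RR^{-m}\SS$.
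\end{proof}

\begin{coro}\label{coro:dih}
The group $\dih:=\langle\RR,\SS\rangle=\langle\RR,\TT\rangle$ stabilizes each $\RR$-orbit, and induces on it all the symmetries of this cycle. Its order is $(mh+2)\,|\langle\CC\rangle|$.
\end{coro}

\begin{proof}
For each $\alpha\in\Delta$ we have $\SS(-\alpha)\in L_\alpha$. Since $\SS$ reverses $\RR$, it acts as a reflection on the orbit of $-\alpha$, which is a cycle of length at least $3$. This proves the first claim, and shows that $|{\dih}|$ is twice the order of $\RR$. By Lemma~\ref{lemm:orbits}, the order of $\RR$ is $\frac{mh+2}{2}$ if $\CC=\II$ and $mh+2$ otherwise.
\end{proof}

\section{Orbits of leaves}
\label{sec:leaves}

Let $\alpha,\alpha'\in\Delta$. In view of~\eqref{eq:diag}, we say that an automorphism $\FF$ {\it matches $\alpha$ with $\alpha'$} if
\[
\FF(v(\alpha,t))=v(\alpha',t)\qquad\text{for all }t\in\mathbb Z.
\]

\begin{prop}\label{prop:start}
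For each $\FF\in\aut(\Gamma^{(m)})$, there are $\GG\in\dih$ and $\alpha,\alpha'\in\Delta$ such that $\GG\FF$ matches $\alpha$ with $\alpha'$.
\end{prop}

A {\it leaf orbit} is the orbit of $-\alpha$, where $\alpha$ is a leaf of the Coxeter graph. A {\it small factor} is a set $L$ of $m+1$ vertices such that
\begin{equation}\label{eq:factor}
L\subset\{y\}^\perp\subset L\cup L^\perp\qquad\text{for some }y\in V.
\end{equation}
In other words, $L$ is the vertex set of a join factor of the link of $y$. Every automorphism permutes the small factors.

\begin{lemm}\label{lemm:factors}
The small factors are exactly the arcs of $m+1$ consecutive vertices in leaf orbits.
\end{lemm}

\begin{proof}
These arcs are the sets $\RR^j(L_\alpha)$ where $\alpha$ is a leaf, so we can argue up to rotation.

Let $\alpha$ be a leaf with neighbor $\beta$, and take $y=-\beta$. By~\eqref{eq:rule}, $L_\alpha\subset\{y\}^\perp$. A vertex $z\in\{y\}^\perp$ has a connected support that avoids $\beta$. So either this support is $\{\alpha\}$ and $z\in L_\alpha$, or it avoids both $\alpha$ and $\beta$, and $z\in L_\alpha^\perp$ by Lemma~\ref{lemm:perp} below. Thus $L_\alpha$ is a small factor.

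Conversely, let $L$ be a small factor. After a rotation, \eqref{eq:factor} holds with $y=-\beta$ for some $\beta\in\Delta$. Any vertex of $\{y\}^\perp$ that is incompatible with some element of $L$ then lies in $L$. Choose $z\in L$ and $\alpha\in\supp(z)$. We have $\alpha\neq\beta$, and $-\alpha$ is incompatible with $z$, so $-\alpha\in L$. In turn, $L$ contains every vertex whose support contains $\alpha$ but not $\beta$. In particular $L_\alpha\subset L$, and $L=L_\alpha$ by cardinality. A neighbor $\gamma\neq\beta$ of $\alpha$ would give one more element of $L$, namely $t_\alpha(\gamma)^1$, whose support is $\{\alpha,\gamma\}$. So $\alpha$ is a leaf.
\end{proof}

The next lemma is the one computation on compatibility that we need. It serves again in Section~\ref{sec:neighbors}.

\begin{lemm}\label{lemm:perp}
Let $\alpha\in\Delta$, and let $J$ be the set of simple roots other than $\alpha$ and its neighbors. Then
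\[
L_\alpha^\perp=\{-\beta\;:\;\beta\sim\alpha\}\uplus\{y\in V\;:\;\supp(y)\subset J\}.
\]
\end{lemm}

\begin{proof}
By black/white symmetry, assume $\alpha\in\Delta_\bullet$, so that $L_\alpha=\{\alpha^0,\dots,\alpha^m\}$. By~\eqref{eq:rule}, both sides contain $-\gamma$ for each simple root $\gamma\neq\alpha$, and neither contains a vertex with $\alpha$ in its support. It remains to consider the vertices $\delta^j$ with $\delta\in\Phi_+$ and $\alpha\notin\supp(\delta)$.

Applying $\SS$, we have $\alpha^m\cp\delta^j$ iff $-\alpha\cp\SS(\delta^j)$. The root underlying $\SS(\delta^j)$ is $\pm c_\bullet(\delta)$. By~\eqref{eq:cbullet}, the coefficient of $\alpha$ in $c_\bullet(\delta)$ is $-2\langle\alpha|\delta\rangle$, which vanishes iff $\supp(\delta)$ contains no neighbor of $\alpha$. So, for each $1\leq j\leq m$,
\[
\alpha^m\cp\delta^j\iff\supp(\delta)\subset J.
\]
This gives the inclusion from left to right. Conversely, suppose $\supp(\delta)\subset J$, and let $0\leq i\leq m$. A power of $\RR$ sends the pair $(\alpha^i,\delta^j)$ to $(-\alpha,\delta^{j-i})$ if $i<j$, and to $(\alpha^m,\delta^{j+m-i})$ if $i\geq j$. Both pairs are compatible, so $\delta^j\in L_\alpha^\perp$.
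\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:start}]
We count the small factors that contain two given distinct vertices. By Lemma~\ref{lemm:factors}, there are none unless the vertices lie in a common leaf orbit. In that case the cycle joins them by two paths, of lengths $d\leq d'$. Since $d+d'\geq 2m+1$, we have $d'>m$. So an arc with $m$ edges contains both vertices iff it contains the path of length $d$, and there are $\max(0,m+1-d)$ such arcs.

Therefore {\it two distinct vertices are consecutive in a leaf orbit iff they lie in exactly $m$ common small factors}. This condition is invariant under $\FF$. So, if $\alpha$ is a leaf, $\FF$ restricts to an isomorphism of cycles from the orbit of $-\alpha$ onto the orbit of some $-\alpha'$. These two cycles have the same length, so $v(\alpha,t)\mapsto v(\alpha',t)$ is another isomorphism between them. The two isomorphisms differ by a symmetry of the second cycle, which is induced by some $\GG\in\dih$ by Corollary~\ref{coro:dih}.
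\end{proof}

\section{Orbits of neighbors}
\label{sec:neighbors}

\begin{prop}\label{prop:spread}
If $\FF\in\aut(\Gamma^{(m)})$ matches some $\alpha\in\Delta$ with some $\alpha'\in\Delta$, then $\FF\in\diag$.
\end{prop}

For $X\subset V$, let $K(X)$ be the set of vertices of $X^\perp$ that are compatible with all other vertices of $X^\perp$. Every automorphism $\FF$ satisfies $\FF(K(X))=K(\FF(X))$.

\begin{lemm}\label{lemm:cone}
For $\alpha\in\Delta$ and $t\in\mathbb Z$, we have
\[
K\big(\{v(\alpha,t),\dots,v(\alpha,t+m)\}\big)=\{v(\beta,-t)\;:\;\beta\sim\alpha\}.
\]
\end{lemm}

\begin{proof}
Since $\RR_\beta=\RR_\alpha^{-1}$ for $\beta\sim\alpha$, applying $\RR_\alpha^{-t}$ reduces the claim to $K(L_\alpha)=\{-\beta:\beta\sim\alpha\}$. We use Lemma~\ref{lemm:perp} and~\eqref{eq:rule}. If $\beta\sim\alpha$, then $-\beta$ is the only vertex of $L_\alpha^\perp$ with $\beta$ in its support, so $-\beta\in K(L_\alpha)$. If $\supp(y)\subset J$, choose $\gamma\in\supp(y)$. Both $-\gamma$ and $\gamma^1$ lie in $L_\alpha^\perp$, and $y$ is incompatible with $-\gamma$ if $y\neq-\gamma$, and with $\gamma^1$ if $y=-\gamma$. So $y\notin K(L_\alpha)$.
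\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
Let $\beta\sim\alpha$. By Lemma~\ref{lemm:cone} applied to $\alpha$ and to $\alpha'$, for each $s\in\mathbb Z$ there is $\beta_s\sim\alpha'$ such that $\FF(v(\beta,s))=v(\beta_s,s)$. We claim that $\beta_s$ does not depend on $s$.

If two simple roots $\gamma,\gamma'$ are both black or both white, then
\[
v(\gamma,s)\cp v(\gamma',s+1)\iff-\gamma\cp v(\gamma',1)\iff\gamma\neq\gamma',
\]
because $v(\gamma',1)$ has support $\{\gamma'\}$. So $v(\beta,s)$ and $v(\beta,s+1)$ are incompatible, and hence so are their images $v(\beta_s,s)$ and $v(\beta_{s+1},s+1)$. As $\beta_s$ and $\beta_{s+1}$ are both neighbors of $\alpha'$, the same equivalence gives $\beta_s=\beta_{s+1}$. Thus $\FF$ matches $\beta$ with $\beta_0$.

Since the Coxeter graph is connected, it follows that $\FF$ matches every $\gamma\in\Delta$ with some $\pi(\gamma)\in\Delta$. In particular $\FF(-\gamma)=-\pi(\gamma)$, so $\pi$ is a permutation of $\Delta$, and~\eqref{eq:rule} gives $\supp(\FF(y))=\pi(\supp(y))$ for all $y\in V$. For distinct $\gamma,\gamma'\in\Delta$, let $k$ be the order of $t_\gamma t_{\gamma'}$. The parabolic subgroup $\langle t_\gamma,t_{\gamma'}\rangle$ has $k$ positive roots, so exactly $mk+2$ vertices have their support inside $\{\gamma,\gamma'\}$. Hence $\pi$ preserves these orders, that is, $\pi$ is an automorphism of the labeled Coxeter graph. By~\eqref{eq:diag}, $\FF$ and $\DD_\pi$ agree on every vertex $v(\gamma,t)$, so $\FF=\DD_\pi$.
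\end{proof}

\section{Automorphism groups}
\label{sec:group}

\begin{lemm}\label{lemm:product}
Every automorphism of $\Gamma^{(m)}$ lies in $\dih\cdot\diag$, and $\dih$ is a normal subgroup.
\end{lemm}

\begin{proof}
The first claim combines Propositions~\ref{prop:start} and~\ref{prop:spread}. For the second, conjugation by $\DD_\pi$ sends $\RR$ to $\RR^{\pm1}$. By the definitions, it sends $\SS$ to $\SS$ if $\pi$ is even, and to $\TT$ if $\pi$ is odd. So $\diag$ normalizes $\dih$.
\end{proof}

\begin{lemm}\label{lemm:inter}
The intersection $\dih\cap\diag$ equals $\langle\CC\rangle$.
\end{lemm}

\begin{proof}
Suppose $\DD_\pi\in\dih$. It stabilizes each orbit, so $\pi(\alpha)\in\{\alpha,\alpha^*\}$ for all $\alpha\in\Delta$, by Lemma~\ref{lemm:orbits}. If $\DD_\pi\neq\CC$, there is thus an $\alpha$ with $\pi(\alpha)=\alpha\neq\alpha^*$. By~\eqref{eq:diag}, $\DD_\pi$ fixes the orbit of $-\alpha$ pointwise. This cycle has length $mh+2$, and $\dih$, which has order $2(mh+2)$, induces all its symmetries. So $\dih$ acts faithfully on it, and $\DD_\pi=\II$. This shows $\dih\cap\diag\subset\{\II,\CC\}$.

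If $\CC\neq\II$, choose $\alpha$ with $\alpha\neq\alpha^*$. The vertices $-\alpha$ and $-\alpha^*$ lie in the same orbit, so by Corollary~\ref{coro:dih} some $\GG\in\dih$ matches $\alpha$ with $\alpha^*$. Then $\GG\neq\II$, and $\GG\in\diag$ by Proposition~\ref{prop:spread}. Hence $\GG=\CC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Lemmas~\ref{lemm:product} and~\ref{lemm:inter}, we have $\aut(\Gamma^{(m)})/\dih\simeq\diag/\langle\CC\rangle$. With Corollary~\ref{coro:dih}, this gives
\[
\big|{\aut(\Gamma^{(m)})}\big|=\frac{|{\dih}|\cdot|{\diag}|}{|\langle\CC\rangle|}=(mh+2)\,\omega .
\]
It remains to find a complement to $\dih$. If $\CC=\II$, then $\diag$ is one. If $\CC\neq\II$, then $\diag=\langle\CC\rangle$, because the only irreducible finite type with $\omega>2$ is $D_4$, where $w_0=-1$. In this case the trivial subgroup is a complement.
\end{proof}

\section{Final remarks}
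\label{sec:final}

The argument is easy to picture in type $A_n$. There, the vertices of $\Gamma^{(m)}$ are the diagonals of an $((n+1)m+2)$-gon that occur in its dissections into $(m+2)$-gons, and $\RR$ turns the polygon by one step~\cite[Section~5.1]{fr}. The leaf orbit consists of the shortest such diagonals, which cut off an $(m+2)$-gon. A small factor is the set of the $m+1$ shortest diagonals inside a $(2m+2)$-gon cut off by one diagonal. Finally, the operator $K$ takes the $m+1$ diagonals $\{a+i,b+i\}$, $0\leq i\leq m$, and returns $\{a+m,b\}$ and $\{a,b+m\}$, omitting a side of the polygon if one occurs. So Proposition~\ref{prop:spread} rebuilds the diagonals from the shortest ones, one length at a time.

\end{document}
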